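\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm2}{Theorem}
\newtheorem*{cor2}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ps}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}

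\begin{document}

\title{Finite cohomology and finite rank\\ for soluble pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Finite rank}

In \cite{Kr1, Kr2}, Kropholler proved that a soluble abstract group of type
$\FP_\infty$ has finite rank. He asked whether the same holds for pro-$p$
groups. As recorded by Ribes and Zalesskii \cite[Open Question 6.12.1]{RZ}, the
question is whether a soluble pro-$p$ group $G$ for which every
$H^n(G,\Fp)$ is finite must be poly-procyclic. We answer it for groups of
derived length at most three and, more generally, for groups that are
metabelian-by-(finite rank). For arbitrary derived length we obtain only a
reduction, which is described in Section \ref{general}.

Recall that a pro-$p$ group $G$ is of type $\FP_n$ if $H^i(G,\Fp)$ is finite
for $i \le n$. Thus $\FP_1$ is finite generation and $\FP_2$ is finite
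presentability. A pro-$p$ group has finite rank exactly when it is $p$-adic
analytic, and for a soluble group this is the same as being poly-procyclic.
Groups of finite rank are of type $\FP_\infty$. To prove the converse for
soluble groups, one has to show that the kernel of a map onto an analytic
group is finitely generated. For the quotient $\Zp$, Wilson deduced this from
the Golod--Shafarevich inequality \cite[Corollary A]{Wi}.

\begin{thm2}[Wilson]
Let $G$ be a soluble pro-$p$ group of type $\FP_2$, and let $N$ be a closed
normal subgroup with $G/N \cong \Zp$. Then $N$ is finitely generated.
\end{thm2}

We consider analytic quotients of any dimension. Write $N'$ and $N''$ for the
first and second closed derived subgroups of $N$, and $Z_c(N)$ for the $c$th
term of its upper central series. Our main result is as follows (cf.\ Theorem
\ref{main}).

\begin{thm2}
Let $G$ be a pro-$p$ group, and let $N$ be a closed normal subgroup such that
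$G/N$ is $p$-adic analytic of dimension $d$. Suppose that $N$ is metabelian or,
more generally, that $N'' \subseteq Z_c(N)$ for some $c$. If $G$ is of type
$\FP_{d+1}$, then $N$ is finitely generated.
\end{thm2}

No assumption is made on torsion, on the splitting of any extension, or on the
solubility of $G/N$. The number $d+1$ cannot be lowered, at least for $p > d$
(see Remark \ref{sharp}). Two applications of the theorem give the following
(cf.\ Corollary \ref{finite rank}).

\begin{cor2}
If $G$ and $N$ are as above and $G$ is of type $\FP_\infty$, then $G$ has
finite rank. In particular, every soluble pro-$p$ group of type $\FP_\infty$
and derived length at most three is poly-procyclic.
\end{cor2}

The case of abelian $N$ goes back to work of King \cite{Ki1, Ki2}, who showed
that $G$ is of type $\FP_n$ exactly when the homology of $N$ in degrees up to
$n$ is finitely generated over the Iwasawa algebra of $G/N$. Kochloukova
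\cite{Ko} then determined the metabelian pro-$p$ groups of type $\FP_n$.
For abelian $N$, the homology contains the exterior powers of $N/pN$, and one
can see directly that these are too large. For nonabelian $N$, those classes
may be cancelled in the Hochschild--Serre spectral sequence, and we need
lower bounds that do not depend on knowing its differentials.

We prove two such bounds, both using coefficients in a group ring modulo a
power of its augmentation ideal. The first holds in any pro-$p$ group of type
$\FP_{d+1}$: a nilpotent normal subgroup has finite image modulo each
dimension subgroup of $N$ (Theorem \ref{visible}). It is proved by a
generating function argument in the manner of Golod and Shafarevich \cite{GS},
with multiplicities of Iwasawa modules in place of the numbers of generators
and relations. It forces $N$ to act on $N'/N''$ through a Noetherian ring.
That in turn allows us to map Koszul complexes into a chain complex for $N$, a
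device familiar from commutative algebra. The cycles so obtained give the
second bound (Proposition \ref{koszul}), and they are too numerous unless $N$
is finitely generated.

\subsection{Arbitrary derived length} \label{general}

The closest earlier work is that of Corob Cook \cite{CC}, who adapted
Kropholler's method to profinite groups. He states that a soluble profinite
group $G$ of type $\FP_\infty$ over a profinite ring $R$ has
$H^n(G,R\ps{G}) \ne 0$ for some $n$, and he deduces an affirmative answer to
the question for torsion-free groups. That approach uses finiteness in all
degrees, so it does not give our main theorem even in the torsion-free case.

We show that the deduction does not require torsion-freeness (cf.\ Theorem
\ref{criterion}).

\begin{thm2}
A soluble pro-$p$ group $G$ of type $\FP_\infty$ has finite rank if and only if
$H^n(G,\Fp\ps{G}) \ne 0$ for some $n$.
\end{thm2}

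Together with the nonvanishing theorem as published in \cite{CC}, this
would answer Kropholler's question in full. The proof of that theorem, however,
involves a passage to directed unions of subgroups which is delicate for
profinite modules (see Remark \ref{limits}) and which we have not verified. We
therefore do not claim the general case, and no proof below uses \cite{CC}.

\section{Preliminaries}

Throughout, $k = \Fp$. Subgroups of pro-$p$ groups are closed, and modules are
compact $k$-vector spaces unless we say otherwise. We refer to \cite{RZ} for
the homology of profinite groups and to \cite{DDMS} for analytic groups.

\subsection{Homology of pro-$p$ groups}

We write $H_i(G)$ for $H_i(G,k)$, which is dual to $H^i(G,k)$, and we set
$b_i(G) = \dim H_i(G)$. The augmentation ideal of the abstract group ring
$k[G]$ is denoted by $I_G$.

\begin{lem} \label{index}
For a finite module $M$ over a pro-$p$ group $G$, we have
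$\dim H_i(G,M) \le b_i(G) \dim M$. For an open subgroup $H$, we have
$b_i(H) \le [G:H]\, b_i(G)$.
\end{lem}

\begin{proof}
The composition factors of $M$ are trivial, which gives the first inequality.
The second follows from it by Shapiro's lemma.
\end{proof}

The point of the next lemma is that its exponent does not depend on $U$.

\begin{lem} \label{unipotent}
Let $C$ and $U$ be normal subgroups of a pro-$p$ group, with $C$ nilpotent of
class at most $c$. Set $\nu = (n+1)^{c+1}$. Then $I_C^{\nu}$ annihilates
$H_i(U)$ for all $i \le n$.
\end{lem}

\begin{proof}
Set $U_0 = U$ and $U_u = U \cap \gamma_u(C)$ for $1 \le u \le c+1$, where
$\gamma_u$ denotes the lower central series. Then $U_{c+1} = 1$, and $C$ acts
trivially on each $U_u/U_{u+1}$. In the spectral sequence
\[
    H_i(U_u/U_{u+1}, H_j(U_{u+1})) \Rightarrow H_{i+j}(U_u),
\]
the group $C$ therefore acts on the left-hand side through endomorphisms of the
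coefficient module. If $I_C^a$ annihilates $H_j(U_{u+1})$ for $j \le n$, it
follows that $I_C^{(n+1)a}$ annihilates $H_j(U_u)$ for $j \le n$. We conclude by
descending induction on $u$, starting with $a = 1$.
\end{proof}

\subsection{Modules over Iwasawa algebras} \label{iwasawa}

In this subsection, $N$ is a normal subgroup of a pro-$p$ group $G$ such that
$\Ga = G/N$ is uniform of dimension $d$. Set $\La = k\ps{\Ga}$, and let $\m$ be
its maximal ideal. The graded ring of $\La$ for the $\m$-adic filtration is a
polynomial ring in $d$ variables, and $\La$ and $\Zp\ps{\Ga}$ are Noetherian
\cite[Theorem 7.24 and Corollary 7.25]{DDMS}. We need one direction of King's
criterion \cite{Ki1}.

\begin{lem} \label{fg}
If $G$ is of type $\FP_n$, then $H_i(N)$ is a finitely generated $\La$-module
for $i \le n$.
\end{lem}

\begin{proof}
The minimal free resolution of $k$ over $k\ps{G}$ has finite rank in degrees at
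most $n$. Its $N$-coinvariants form a complex of free $\La$-modules that
computes $H_*(N)$, and $\La$ is Noetherian.
\end{proof}

For a finitely generated $\La$-module $Y$, the function
$j \mapsto \dim Y/\m^jY$ is a polynomial for large $j$. Its degree
$\delta(Y)$ is at most $d$, with $\delta(0) = -\infty$. For an integer
$\delta \ge 0$ with $\delta(Y) \le \delta$, set
\[
    e_\delta(Y) = \lim_{j \to \infty} j^{-\delta} \dim Y/\m^j Y.
\]
This is positive exactly when $\delta(Y) = \delta$. It is additive in short
exact sequences. Indeed, the filtration induced on a submodule has finitely
generated graded module, so by completeness it agrees with the $\m$-adic
filtration up to a bounded shift.

Let $\Sa_\delta$ be the class of $G$-modules having a finite chain of closed
submodules whose factors are finitely generated $\La$-modules $Y$ with
$\delta(Y) \le \delta$. It is stable under closed submodules, quotients, and
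extensions. By the Schreier refinement theorem, summing over the factors
extends $e_\delta$ to an additive function on $\Sa_\delta$.

We let $G$ act on $N$ by conjugation. If $M$ is a finite module for
$N \rtimes G$, then the homology $H_i(N,M)$ of the first factor is a $G$-module.

\begin{lem} \label{mult}
Suppose that $H_i(N)$ lies in $\Sa_\delta$, and let $M$ be a finite
$N \rtimes G$-module. Then $H_i(N,M)$ lies in $\Sa_\delta$, and
\[
    e_\delta(H_i(N,M)) \le e_\delta(H_i(N)) \dim M.
\]
Equality holds if the first factor $N$ acts trivially on $M$.
\end{lem}

\begin{proof}
As $N \rtimes G$ is pro-$p$, the composition factors of $M$ are trivial, and the
first assertions follow from the long exact sequence. If $N$ acts trivially,
then $H_i(N,M) = H_i(N) \ot M$ has a filtration with $\dim M$ factors isomorphic
to $H_i(N)$.
\end{proof}

\subsection{Dimension subgroups} \label{jennings}

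The $s$th dimension subgroup $D_s(N)$ of a pro-$p$ group $N$ is the closed
subgroup generated by the $\gamma_i(N)^{p^a}$ with $ip^a \ge s$. The quotient
$D_s(N)/D_{s+1}(N)$ is elementary abelian and central in $N/D_{s+1}(N)$.

We recall the theorem of Jennings (see \cite{Je} and \cite[Chapters 11 and
12]{DDMS}). Let $P$ be a finite $p$-group. For each $w$, choose elements of
$D_w(P)$ that lift a basis of $D_w(P)/D_{w+1}(P)$, and give them weight $w$.
List all these elements as $g_1, \ldots, g_h$, with weights
$w_1 \le \cdots \le w_h$. To a monomial
\[
    \mu = (g_1-1)^{\epsilon_1} \cdots (g_h-1)^{\epsilon_h},
    \qquad 0 \le \epsilon_i < p,
\]
we attach the weight $\wt(\mu) = \sum \epsilon_i w_i$. Then the monomials of
weight at least $j$ form a basis of $I_P^j$ for every $j \ge 0$.

\section{Lower bounds for homology}

\subsection{Nilpotent normal subgroups}

In this subsection, we restrict the position of a nilpotent normal subgroup in
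a group of type $\FP_{d+1}$. The group itself need not be soluble.

\begin{thm} \label{visible}
Let $C \subseteq N$ be normal subgroups of a pro-$p$ group $G$, with $C$
nilpotent and $G/N$ analytic of dimension $d$. If $G$ is of type $\FP_{d+1}$,
then $C$ has finite image in $N/D_s(N)$ for every $s$.
\end{thm}

\begin{proof}
Replacing $G$ by an open subgroup containing $N$, we may assume that $G/N$ is
uniform. Suppose that the conclusion fails. Then for some $s$, the image of
$C \cap D_s(N)$ in $D_s(N)/D_{s+1}(N)$ is infinite.

By Lemma \ref{fg}, we may set $\delta_i = \delta(H_i(N))$ for $i \le d+1$. Since
$\delta_0 = 0$ and $\delta_{d+1} \le d$, this sequence is not strictly
increasing. Hence there is an $n \le d$ with
\[
    \delta_0 < \cdots < \delta_n \quad \text{and} \quad
    \delta_{n+1} \le \delta_n.
\]
Write $e = e_{\delta_n}$, and set $g = e(H_n(N))$ and $r = e(H_{n+1}(N))$. Then
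$g > 0$. By Lemma \ref{mult}, we have
\begin{equation} \label{null}
    e(H_{n-1}(N,M)) = 0
\end{equation}
for every finite $N \rtimes G$-module $M$. Let $\nu$ be the exponent attached to
$C$ and $n$ by Lemma \ref{unipotent}.

Let $U$ be an open subgroup of $N$ that contains $D_{s+1}(N)$ and is normal in
$G$. Set $P = N/U$, and let $Z$ be the image of $C \cap D_s(N)$ in $P$. Then $Z$
is central and elementary abelian, and we can make its rank $m$ as large as we
wish by the choice of $U$. The numbers $s$, $g$, $r$, and $\nu$ do not depend on
this choice.

We let $N \rtimes G$ act on $k[P]$, with $N$ acting by left multiplication and
$G$ by conjugation. The ideals $I_P^j$ and $\mathfrak{a} = k[P]I_Z^{\nu}$ are
submodules. For $j \ge 0$, set
\[
    M_j = k[P]/I_P^{j+1}, \qquad a_j = \dim M_j, \qquad
    \bar{a}_j = \dim M_j/\mathfrak{a}M_j,
\]
and set $M_{-1} = 0$ and $a_{-1} = 0$. We estimate $e(H_n(N,M_j))$ in two ways.

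First, the exact sequence
\[
    H_{n+1}(N,M_{j-1}) \lra H_n(N,I_P^j/I_P^{j+1}) \lra H_n(N,M_j)
\]
and Lemma \ref{mult} give
\begin{equation} \label{lower}
    e(H_n(N,M_j)) \ge g(a_j - a_{j-1}) - ra_{j-1}.
\end{equation}

Next, let $N \rtimes G$ act on $I_Z^{\nu}$ through the conjugation action of its
quotient $G$. Multiplication $k[P] \ot I_Z^{\nu} \to k[P]$ is then equivariant.
Shapiro's lemma identifies $H_n(N,k[P])$ with $H_n(U)$, and it identifies right
multiplication by elements of $P$ with conjugation by their inverses. By Lemma
\ref{unipotent}, the map
\[
    H_n(N,k[P] \ot I_Z^{\nu}) = H_n(N,k[P]) \ot I_Z^{\nu} \lra H_n(N,k[P])
\]
is therefore zero. Hence so is the composite
\[
    H_n(N,k[P] \ot I_Z^{\nu}) \lra H_n(N,\mathfrak{a}M_j) \lra H_n(N,M_j).
\]
The first arrow is induced by a surjection of coefficients, so $e$ vanishes on
its cokernel by \eqref{null}. Thus $e$ vanishes on the image of the second
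arrow, and we obtain
\begin{equation} \label{upper}
    e(H_n(N,M_j)) \le e(H_n(N,M_j/\mathfrak{a}M_j)) \le g\bar{a}_j.
\end{equation}

We combine \eqref{lower} and \eqref{upper}, multiply by $t^j$ for
$t = g/(2g+2r)$, and sum over $j$. As $g - (g+r)t = g/2$, the result is
\begin{equation} \label{series}
    \sum_{j \ge 0} a_jt^j \le 2 \sum_{j \ge 0} \bar{a}_jt^j.
\end{equation}
Since $D_{s+1}(P) = 1$, we may include a basis $z_1, \ldots, z_m$ of $Z$ among
the elements of weight $s$ in Section \ref{jennings}. The left-hand side of
\eqref{series} is $(1-t)^{-1}\sum_\mu t^{\wt(\mu)}$. A monomial of total degree
at least $\nu$ in the $z_i-1$ lies in $\mathfrak{a}$, so $\sum \bar{a}_jt^j$ is
at most the same expression with $\mu$ restricted to the remaining monomials.
Cancelling the common factor contributed by the generators other than the
$z_i$, we find that
\[
    (1+t^s)^m \le \big(1 + t^s + \cdots + t^{(p-1)s}\big)^m
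    \le 2 \sum_{i < \nu} (mt^s)^i.
\]
This is false for large $m$.
\end{proof}

\subsection{Koszul cycles}

An abelian group with many generators has many homology classes, namely the
products of classes of degree one. In this subsection, we find a substitute for
these products when an abelian quotient acts unipotently on the homology of the
kernel.

\begin{prop} \label{koszul}
Let $T$ be a subgroup of a pro-$p$ group $H$, and let $T_1$ be a normal subgroup
of $T$ with $T/T_1$ abelian. Let $m, n, \nu \ge 1$, and suppose that
\begin{enumerate}
    \item[$(1)$] $I_T^{\nu}$ annihilates $H_i(T_1)$ for all $i < n$,
    \item[$(2)$] there is a continuous homomorphism $\phi$ from $H$ to
    $P = (\Z/p)^{nm}$ with $\phi(T) = P$ and $\phi(T_1) = 1$.
\end{enumerate}
Then, setting $\ell = n\nu$, we have
\[
    b_n(H) \ge \left( \binom{m}{\ell} \Big/ \binom{m+\ell-1}{\ell-1} \right)^n.
\]
\end{prop}

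\begin{proof}
Write $P = P_1 \times \cdots \times P_n$ with each $P_a$ of rank $m$. Set
$I_a = I_{P_a}$ and $M_a = k[P_a]/I_a^{\ell}$, and let
$M = M_1 \ot \cdots \ot M_n$. The connecting homomorphism identifies
$H_1(P_a,M_a)$ with $I_a^{\ell}/I_a^{\ell+1}$. We claim that the image of
\begin{equation} \label{composite}
    H_n(T,M) \lra H_n(H,M) \lra H_n(P,M)
\end{equation}
contains the K\"unneth summand $\bigotimes_a I_a^{\ell}/I_a^{\ell+1}$. Counting
monomials shows that
\[
    \dim I_a^{\ell}/I_a^{\ell+1} \ge \binom{m}{\ell} \quad \text{and} \quad
    \dim M_a \le \binom{m+\ell-1}{\ell-1},
\]
so the proposition follows from the claim and Lemma \ref{index}.

Let $R$ be the commutative ring $k[T/T_1]$, and let $I$ be its augmentation
ideal. Let $X$ be the complex of $T_1$-coinvariants of a free resolution of $k$
by right $k\ps{T}$-modules. It is a complex of $R$-modules with homology
$H_*(T_1)$, and its completed tensor product with $M$ computes $H_*(T,M)$.
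Given $\bar{z}_a \in I_a^{\ell}$ for $1 \le a \le n$, choose lifts
$z_a \in I^{\ell}$. Let $K^{(a)}$ be the Koszul complex of $R$ on
$z_1, \ldots, z_a$. Thus $K^{(0)} = R$, and $K^{(a)}$ is the cone of
multiplication by $z_a$ on $K^{(a-1)}$.

Choose a chain map $K^{(0)} \to X$ that sends $1$ to a cycle representing
$1 \in H_0(T_1)$. Suppose that it has been extended to $f \colon K^{(a-1)} \to X$.
Filtering $K^{(a-1)}$ by degree, we see that the module of homotopy classes of
chain maps $K^{(a-1)} \to X$ has a filtration with $a$ factors, which are
subquotients of finite sums of copies of $H_0(T_1), \ldots, H_{a-1}(T_1)$. By
(1), this module is annihilated by $I^{a\nu}$, hence by $z_a$. So $z_af$ is
null-homotopic, and $f$ extends to $K^{(a)}$. By induction, we obtain a chain
map from $K = K^{(n)}$ to $X$.

Each $z_a$ annihilates $M$, so $K \ot_R M$ has zero differential. The tensor
product of the generator of $K_n$ with $1 \in M$ therefore yields a class
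$\kappa \in H_n(T,M)$. To compute its image under \eqref{composite}, let $Y_a$
be a free resolution of $k$ over $k[P_a]$ that has $k[P_a]$ in degree $0$, and
set $Y = Y_1 \ot \cdots \ot Y_n$. The map \eqref{composite} is induced by an
$R$-linear chain map $X \to Y$ compatible with the augmentations.

As $K$ is free over $R$ and $Y$ resolves $k$, any two $R$-linear chain maps
$K \to Y$ compatible with the augmentations are homotopic. We may thus replace
the composite $K \to X \to Y$ by the product of the maps that send the $a$th
Koszul generator to an element $y_a$ of degree one in $Y_a$ with
$\partial y_a = \bar{z}_a$. The class of $y_a \ot 1$ in $H_1(P_a,M_a)$
corresponds to the class of $\bar{z}_a$ in $I_a^{\ell}/I_a^{\ell+1}$. Hence, up
to sign, $\kappa$ maps to $\bar{z}_1 \ot \cdots \ot \bar{z}_n$. This proves the
claim.
\end{proof}

\begin{remark} \label{asymptotic}
For fixed $n$ and $\nu$, the lower bound is asymptotic to $(m/\ell)^n$ as
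$m \to \infty$. The value of $\nu$ affects the constant but not the exponent.
\end{remark}

\section{Soluble groups with finite cohomology}

\subsection{The derived subgroup} \label{derived}

In this subsection, $N$ is a normal subgroup of a finitely generated pro-$p$
group $G$ such that $\Ga = G/N$ is uniform. We assume that
\begin{equation} \label{hyp}
    N' \text{ has finite image in } N/D_s(N) \text{ for every } s.
\end{equation}
Our aim is to verify condition (1) of Proposition \ref{koszul} for $T = N$. Set
$A = N/N'$ and $B = N'/N''$, so that $B$ is a compact $\Zp\ps{A}$-module. Let
$\n$ be the maximal ideal of $\Zp\ps{A}$. By $\n B$ and $\n^2B$, we mean the
closures of these submodules.

\begin{lem} \label{noetherian}
The image of $\Zp\ps{A}$ in $\End(B)$ is a Noetherian ring, over which $B$ is
finitely generated.
\end{lem}

\begin{proof}
We first show that $B/\n^2B$ is finite. Let $\bar{N}$ be the quotient of $N$ by
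the preimage of $\n^2B$. It is nilpotent of class at most $3$, it has
abelianization $A$, and its derived subgroup $\bar{N}' = B/\n^2B$ is killed by
$p^2$. By Lemma \ref{fg} and Nakayama's lemma, $A$ is finitely generated over
the Noetherian ring $\Zp\ps{\Ga}$. Its torsion subgroup is therefore killed by
some $p^a$, and we set $q = p^{a+3}$.

Both $\binom{q}{2}$ and $\binom{q}{3}$ are divisible by $p^2$. By the
Hall--Petrescu formula \cite[Appendix A]{DDMS}, the map $x \mapsto x^q$ is thus
an endomorphism of $\bar{N}$. Its image contains $D_{3q}(\bar{N})$, since
$\gamma_4(\bar{N}) = 1$. If $x^q$ lies in $\bar{N}'$, then so does $x^{p^a}$,
and hence $x^q = 1$. It follows that $\bar{N}'$ injects into
$\bar{N}/D_{3q}(\bar{N})$, so it is finite by \eqref{hyp}.

The homomorphism $A \to \Hom(B/\n B, \n B/\n^2B)$ that sends $x$ to $x-1$ now
has finite image. Let the images of $x_1, \ldots, x_r \in A$ generate it. Then
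$\n B$ is the sum of $\n^2B$ and $(p,x_1-1,\ldots,x_r-1)B$, so it equals the
latter by Nakayama's lemma. Let $S = \Zp\ps{X_1, \ldots, X_r}$ act on $B$ with
$X_i$ acting as $x_i-1$. As $B/\n B$ is finite, $B$ is finitely generated over
$S$. The image of $\Zp\ps{A}$ is an $S$-subalgebra of the finitely generated
$S$-module $\End_S(B)$, and the lemma follows.
\end{proof}

The homology of $B$ need not be finitely generated over $k\ps{A}$, but it has a
weaker property that is enough for us. We say that a compact $k\ps{A}$-module
$Y$ is \emph{small} if it is a compact module over a commutative complete
Noetherian local $k$-algebra $\Oc$ with residue field $k$, in such a way that
$A$ acts through a continuous homomorphism $A \to \Oc^{\times}$. Trivial modules
are small. A completed tensor product of two small modules is small for the
diagonal action, as one sees from the completed tensor product of the two rings.

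\begin{lem} \label{small}
Let $E$ be a compact $\Zp\ps{A}$-module that is torsion-free or killed by $p$.
Then $H_j(E)$ is a finite direct sum of closed submodules of the
$(E/pE)^{\hat{\ot} i}$ with $i \le j$. If $E/pE$ is small, these submodules
are small.
\end{lem}

\begin{proof}
Set $Y = E/pE$, and let $Y^{\vee}$ be its discrete dual. Naturally in $E$, the
ring $H^*(E,k)$ is the exterior algebra on $Y^{\vee}$ if $E$ is torsion-free. If
$pE = 0$, it is the symmetric algebra on $Y^{\vee}$ for $p = 2$, and it is the
tensor product of the exterior algebra with a symmetric algebra on $Y^{\vee}$ in
degree $2$ for odd $p$. In all cases, $H_j(E)$ is a finite direct sum of duals
of modules $\bigwedge^a Y^{\vee} \ot \mathrm{Sym}^b\, Y^{\vee}$ with
$i = a+b \le j$. Such a dual is obtained from $Y^{\hat{\ot} i}$ by taking the
tensors symmetric in the last $b$ factors and applying the antisymmetrizer in
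the first $a$. It is therefore stable under every continuous endomorphism of
$Y^{\hat{\ot} i}$ that commutes with the symmetric group $\mathfrak{S}_i$.

Suppose that $Y$ is small, with ring $\Oc$. Then these submodules are modules
over the complete local ring $\Oc_i = (\Oc^{\hat{\ot} i})^{\mathfrak{S}_i}$, and
$x \in A$ acts through $x \ot \cdots \ot x \in \Oc_i$. Choose finitely many
generators of the maximal ideal of $\Oc$, and form the elementary symmetric
functions in the $i$ copies of each. The ring $\Oc^{\hat{\ot} i}$ is finite over
the power series ring on these elements. So is its subring $\Oc_i$, which is
therefore Noetherian.
\end{proof}

For a finite subset $F$ of $N$, let $N_F$ be the subgroup generated by $F$ and
$N'$. It is normal in $N$, with abelian quotient.

\begin{prop} \label{kernel}
Suppose that $N'' \subseteq Z_c(N)$ for some $c$. For every $n$, there are a
finite subset $F$ of $N$ and an integer $\nu \ge 1$ such that $I_N^{\nu}$
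annihilates $H_i(N_F)$ for all $i \le n$.
\end{prop}

\begin{proof}
By Lemma \ref{noetherian}, the torsion submodule $B_0$ of $B$ is closed and is
killed by a power of $p$. We pull back the chain
$B \supseteq B_0 \supseteq pB_0 \supseteq \cdots \supseteq 0$ to $N'$ and continue it by
the groups $N'' \cap Z_i(N)$. This gives a finite chain
\[
    N' = L_0 \supseteq L_1 \supseteq \cdots \supseteq L_h = 1
\]
of normal subgroups of $N$ such that $N$ acts on each factor through $A$. Every
$H_j(L_u/L_{u+1})$ is a finite direct sum of small modules. For the factors
above $N''$, this follows from Lemmas \ref{noetherian} and \ref{small}. For the
others, the action is trivial.

We prove the following statement by induction on $u$. For every small module
$Y$, there are a finite set $F_0$ and an integer $\nu$ such that $I_N^{\nu}$
annihilates $H_i(N_F/L_u,Y)$ for all $i \le n$ and all finite
$F \supseteq F_0$. The proposition is the case that $u = h$ and $Y = k$.

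Let $u = 0$, and let $\Oc$ be the ring attached to $Y$. Since $A$ is abelian,
$N$ acts on $H_i(N_F/N',Y)$ through the $\Oc$-module structure induced by that
of $Y$. The elements of $F$ act trivially, as any group does on its own
homology. As $\Oc$ is Noetherian, there is a finite set $F_0$ such that the
$x-1$ with $x \in F_0$ generate the same ideal of $\Oc$ as the $x-1$ with
$x \in N$. For $F \supseteq F_0$, this ideal annihilates the homology, so we may
take $\nu = 1$.

For the inductive step, we use the $N$-equivariant spectral sequence
\[
    H_i\big(N_F/L_u, H_j(L_u/L_{u+1}) \hot Y\big) \Rightarrow
    H_{i+j}(N_F/L_{u+1},Y).
\]
The coefficients with $j \le n$ are sums of finitely many small modules. By
induction, for all sufficiently large $F$, a fixed power $I_N^{\nu}$ annihilates
the terms with $i+j \le n$. Then $I_N^{(n+1)\nu}$ annihilates the abutment in
degrees at most $n$.
\end{proof}

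\subsection{Finite generation and finite rank}

We can now combine the two lower bounds.

\begin{thm} \label{main}
Let $N$ be a normal subgroup of a pro-$p$ group $G$ such that $G/N$ is analytic
of dimension $d$ and $N'' \subseteq Z_c(N)$ for some $c$. If $G$ is of type
$\FP_{d+1}$, then $N$ is finitely generated.
\end{thm}

\begin{proof}
As before, we may assume that $\Ga = G/N$ is uniform. The group $N'$ is
nilpotent of class at most $c+1$ and is normal in $G$, so \eqref{hyp} holds by
Theorem \ref{visible}. By Proposition \ref{kernel}, there are a finite set $F$
and an integer $\nu$ such that $I_N^{\nu}$ annihilates $H_i(N_F)$ for $i \le d$.

Suppose that $N$ is not finitely generated, so that $V = H_1(N)$ is infinite.
For $j \ge 0$, the group $\Ga_j = \Ga^{p^j}$ is uniform of dimension $d$ and has
index $p^{jd}$ in $\Ga$. Let $G_j$ be its preimage in $G$. Since $V$ is an
infinite, finitely generated $\La$-module, Nakayama's lemma shows that
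$\m^iV \ne \m^{i+1}V$ for all $i$. We also have
$\gamma^{p^j}-1 = (\gamma-1)^{p^j}$ in $\La$ for $\gamma \in \Ga$, and therefore
\[
    \dim V_{\Ga_j} \ge \dim V/\m^{p^j}V \ge p^j.
\]
Moreover, $b_2(\Ga_j) \le \binom{d}{2}$ by \cite[Proposition 4.32]{DDMS}. The
exact sequence
\[
    H_2(\Ga_j) \lra V_{\Ga_j} \lra H_1(G_j)
\]
then shows that the image of $N$ in $H_1(G_j)$ has dimension at least
$p^j - \binom{d}{2}$. The image of $N_F$ has dimension at most $|F|$.

Take $j$ large, and let $m_j$ be the integer part of
$\big(p^j - \binom{d}{2} - |F|\big)/(d+1)$. By the above, there is a
homomorphism $G_j \to (\Z/p)^{(d+1)m_j}$ that is surjective on $N$ and trivial
on $N_F$. We apply Proposition \ref{koszul} with $H = G_j$, $T = N$, $T_1 = N_F$,
and $n = d+1$. As $\nu$ is independent of $j$, Remark \ref{asymptotic} provides
an $\varepsilon > 0$ such that
\[
    b_{d+1}(G_j) \ge \varepsilon p^{j(d+1)}
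\]
for all large $j$. But $b_{d+1}(G_j) \le p^{jd}\, b_{d+1}(G)$ by Lemma
\ref{index}, and $b_{d+1}(G)$ is finite. This is a contradiction.
\end{proof}

\begin{cor} \label{finite rank}
Let $G$ be a pro-$p$ group of type $\FP_\infty$ that has a normal subgroup $N$
with $G/N$ of finite rank and $N'' \subseteq Z_c(N)$ for some $c$. Then $G$ has
finite rank. This applies in particular if $G$ is soluble of derived length at
most three.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the group $N$ is finitely generated. So $N/N'$ has finite
rank, and hence so does $G/N'$. Since $N'$ is nilpotent, the theorem applies
with $N'$ in place of $N$. Thus $N'$ is finitely generated and nilpotent, and so
it too has finite rank. For the last statement, take $N = G'$.
\end{proof}

\begin{remark} \label{sharp}
Pro-$p$ versions of the metabelian groups of Baumslag and Remeslennikov (cf.\
\cite{Ki2}) show that $\FP_{d+1}$ cannot be replaced by $\FP_d$ in Theorem
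\ref{main}. Suppose that $p > d \ge 1$. Let $N$ be the additive group of
$k\ps{t}$, let $\Ga \cong \Zp^d$ be the group of units generated by
$1+t, 1+t^2, \ldots, 1+t^d$, and set $G = N \rtimes \Ga$. The $\Ga$-coinvariants
of $N^{\hat{\ot} i} = k\ps{t_1, \ldots, t_i}$ are the quotient by the elements
$\prod_a (1+t_a^j) - 1$ with $1 \le j \le d$. Their initial forms are the first
$d$ power sums, so the quotient is finite for $i \le d$ by Newton's identities.
By the description in Lemma \ref{small}, the $\La$-modules $H_j(N)$ with
$j \le d$ are finitely generated. The Hochschild--Serre spectral sequence then
shows that $G$ is of type $\FP_d$, although $N$ is not finitely generated.
\end{remark}

\subsection{Cohomology of the completed group algebra}

It remains to prove the reduction stated in Section \ref{general}. We say that
a pro-$p$ group $H$ is \emph{$r$-effaceable} if every finite $H$-module $M$
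embeds in a finite $H$-module $M'$ in such a way that $H_i(H,M) \to H_i(H,M')$
is zero for all $i < r$. If $M$ is given as a submodule of an injective discrete
module $J$, then $M \to J$ extends to $M'$, so we may take $M'$ inside $J$. The
module $\mathcal{C}(H,k)$ of continuous functions is injective among discrete
modules over $k$, both for $H$ and for each of its subgroups.

\begin{lem} \label{efface}\
\begin{enumerate}
    \item[$(a)$] A pro-$p$ group with an $r$-effaceable normal subgroup is
    $r$-effaceable.
    \item[$(b)$] An abelian pro-$p$ group of infinite rank is $r$-effaceable for
    every $r$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $K$ be an $r$-effaceable normal subgroup of $H$, and embed $M$ in a
finite sum $J$ of copies of $\mathcal{C}(H,k)$. Every finite subset of $J$ lies
in a finite $H$-submodule. We can therefore find finite $H$-submodules
$M = M_0 \subseteq \cdots \subseteq M_r$ of $J$ such that each inclusion is zero
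on $H_j(K,-)$ for $j < r$. Each inclusion is then zero on the graded pieces of
the Hochschild--Serre filtration of $H_i(H,-)$ for $i < r$. There are at most
$r$ such pieces, so the composite is zero on $H_i(H,-)$.

(b) Let $A$ be such a group. If $A[p]$ is finite, then the Pontryagin dual of
$A$ is the sum of a finite group and a divisible group, so $A$ contains $\Zp^r$
for every $r$. By (a), it therefore suffices to treat $\Zp^r$ and infinite
elementary abelian groups.

For $\Zp^r$, Poincar\'e duality identifies $H_i(\Zp^r,M)$ with
$H^{r-i}(\Zp^r,M)$. This group is finite, and for $i < r$ it maps to zero in the
cohomology of an injective module containing $M$. It thus maps to zero in that
of some finite submodule.

If $A$ is infinite and elementary abelian, write $A = A_0 \times C$, where $C$
has order $p$ and acts trivially on $M$. The norm element embeds $M$ in
$M \ot k[C]$. The map $H_*(C,k) \to H_*(C,k[C])$ is zero, so this embedding is
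zero on homology by the K\"unneth formula.
\end{proof}

\begin{thm} \label{criterion}
A soluble pro-$p$ group $G$ of type $\FP_\infty$ has finite rank if and only if
$H^n(G,k\ps{G}) \ne 0$ for some $n$.
\end{thm}

\begin{proof}
If $G$ has finite rank, then it has an open Poincar\'e duality subgroup $U$
\cite{La}, and $H^n(G,k\ps{G}) \cong H^n(U,k\ps{U})$ is nonzero for $n = \dim G$.

Suppose that $G$ has infinite rank. We use twice that the automorphism group of
a pro-$p$ group of finite rank has finite rank \cite[Theorem 5.7]{DDMS}. Let $L$
be the last term of the derived series of $G$ that has infinite rank. Then $L'$
has finite rank, so its centralizer $C$ in $L$ has infinite rank. The group $C$
is normal in $G$ and nilpotent of class at most $2$. A maximal abelian normal
subgroup $A$ of $C$ is its own centralizer in $C$, so $A$ also has infinite
rank. By Lemma \ref{efface}, the groups $A$, $C$, and $G$ are in turn
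$r$-effaceable for every $r$.

As $G$ is of type $\FP_\infty$, the group $H^n(G,k\ps{G})$ is the inverse limit
of the finite groups $H^n(G,k[G/U])$ over the open normal subgroups $U$. It is
thus dual to the direct limit of the $H_n(G,\mathcal{C}(G/U,k))$. The modules
$\mathcal{C}(G/U,k)$ exhaust $\mathcal{C}(G,k)$, so this limit vanishes by
$(n+1)$-effaceability.
\end{proof}

\begin{remark} \label{limits}
Kropholler's proof of nonvanishing for abstract groups uses that
$\mathrm{Ext}^*(M,-)$ commutes with direct limits when $M$ is of type
$\FP_\infty$. As is noted in \cite{CC}, this fails for profinite modules. In
fact, the comparison map need not be surjective. Let $A = \Zp^{\mathbb{N}}$,
let $A_i$ be the product of the first $i$ factors, and let
$\gamma = (1,1,\ldots)$. The union of the $A_i$ is dense, and
$M = k\ps{A}/(\gamma-1)$ has a resolution of length one by free modules of rank
one. Yet $\Hom_A(M,k\ps{A/A_i}) = 0$ for all $i$, while $\Hom_A(M,k) = k$. It is
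for this reason that our arguments avoid such limits.
\end{remark}

\end{document}
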